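\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{A short proof of the Erd\H{o}s--Feller--Kolmogorov--Petrowsky\\
law of the iterated logarithm\\ for self-normalized martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the integral test of Sasai, Miyabe and Takemura for self-normalized martingales, in both its measure-theoretic and its game-theoretic form. One family of betting accounts serves for both halves. If the integral converges, we buy the accounts. If it diverges, we sell them all at time zero, with infinite total weight.
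\end{abstract}

\section{Main Result}

Consider a martingale $S_n=x_1+\dots+x_n$, $S_0=0$, and put $A_n^2:=x_1^2+\dots+x_n^2$. The Erd\H{o}s--Feller--Kolmogorov--Petrowsky law of the iterated logarithm (EFKP-LIL) decides by an integral test whether $S_n$ crosses a given boundary infinitely often. It was proved for coin tossing by Erd\H{o}s \cite{Erdos} and for bounded independent summands by Feller \cite{Feller}. Martingale versions are due to Strassen \cite{Strassen} and to Einmahl and Mason \cite{EM}, among others. For martingales normalized by $A_n$, the ordinary LIL is due to de la Pe\~na, Klass and Lai \cite{PKL}. The integral test in this setting is due to Sasai, Miyabe and Takemura \cite{SMT}, who worked in the game-theoretic probability of Shafer and Vovk \cite{SV}.

The convergence half of such tests is well suited to the method of mixtures of Robbins and Siegmund \cite{RS}. Sato, Miyabe and Takemura \cite{Sato} obtain it in this way for increments bounded below, and Balsubramani \cite{B26} interprets the integral as the total mass of a prior. The divergence half takes up most of \cite{SMT}, and we know of no later simplification of that proof. Our aim is to show that one mixture is enough for this half as well.

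For a positive non-decreasing function $\psi$ on $[1,\infty)$, write
\[
I(\psi):=\int_1^\infty \psi(\lambda)e^{-\psi(\lambda)^2/2}\,\frac{d\lambda}{\lambda}.
\]
We abbreviate ``for all but finitely many $n$'' to a.a.\ and ``for infinitely many $n$'' to i.o.

\begin{theorem}[Sasai, Miyabe and Takemura \cite{SMT}]\label{th:main}
Suppose that $S_n$ is a martingale for a filtration $\{\cF_n\}$, and that $|x_n|\le c_n$ a.s., where $c_n$ is $\cF_{n-1}$-measurable. Let $\psi$ be positive, non-decreasing and unbounded, and put
\begin{equation}\label{eq:E}
E:=\Bigl\{A_n\to\infty,\ \ \limsup_n\, c_n\frac{\psi(A_n^2)^3}{A_n}<\infty\Bigr\}.
\end{equation}
If $I(\psi)<\infty$, then almost surely
\begin{equation}\label{eq:validity}
E\ \Rightarrow\ S_n<A_n\psi(A_n^2)\quad a.a.
\end{equation}
If $I(\psi)=\infty$, then almost surely
\begin{equation}\label{eq:sharpness}
E\ \Rightarrow\ S_n\ge A_n\psi(A_n^2)\quad i.o.
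\end{equation}
\end{theorem}

As in \cite{SMT}, the two halves are referred to as \emph{validity} and \emph{sharpness}. The event $E$ may have any probability, and the upper limit in \eqref{eq:E} may be random.

The word ``unbounded'' does not appear in the statement in \cite{SMT}, but the proof there is carried out for $\psi$ between two fixed functions asymptotic to $\sqrt{2\ln\ln\lambda}$. Unboundedness is automatic when $I(\psi)<\infty$, and without it \eqref{eq:sharpness} is false. Indeed, take $\psi\equiv2$, $c_n=2^n$, and $x_n=\pm2^n$ with independent fair signs. Then $I(\psi)=\infty$, and $E$ always holds because $c_n\le A_n$. Yet $S_n<2^{n+1}\le2A_n$ for all $n\ge1$. Remark \ref{rem:bounded} shows that our proof covers bounded $\psi$ too, once we add the condition $c_n/A_n\to0$, which for unbounded $\psi$ follows from $E$. We use neither continuity of $\psi$ nor any assumption on its rate of growth.

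The idea for sharpness is as follows. With each scale $A_n\approx4^k$ we associate an account $\cL^k_n$ with initial value $1$, and a weight $w_k$ which is essentially the $k$-th term of the discretized integral. The seller of these accounts has capital
\[
\sum_k w_k(1-\cL_n^k).
\]
Suppose that $S_n$ stays below the boundary. Then the accounts whose scale has passed have lost at least half their value, while all the others together cost the seller a bounded amount. So his capital tends to infinity if $\sum_k w_k=\infty$. Since he risks a bounded amount in each round, this has probability zero.

Several ingredients come from earlier work. Uniform mixtures of constant-proportion strategies, frozen at deadlines and sold with weights of this size, occur in \cite{SMT}, and the use of selling goes back to \cite[Chapter 5]{SV}. Mixtures are also used in \cite{B14} for finite-time lower bounds of iterated-logarithm order. The device of subtracting the initial value, so that one may mix with infinite total weight, is due to Koolen and van Erven \cite{KvE}. Koolen, P\'erez-Ortiz and Lardy \cite{KPL} apply it to upper bounds of LIL type. Our contribution is the observation that selling such a mixture proves sharpness directly. This removes from the argument of \cite{SMT} the cycles with endpoints $k^{5k}$, the restart in each cycle, the hedge of one process by another, and the appeal to validity for $-S_n$. The rules for aborting cycles and the mixture over the constant in \eqref{eq:E} give way to one standard stopping lemma.

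Section \ref{sec:gtp} sets up the game and the accounts. Validity is proved in Section \ref{sec:validity} and sharpness in Section \ref{sec:sharpness}. No result from the works cited above is used.

\section{Preliminaries on Game-Theoretic Probability}\label{sec:gtp}

We play the same game as \cite{SMT}, which comes from \cite[Section 5.1]{SV}.
\begin{quote}
{\sc Simplified Predictably Unbounded Forecasting Game}\\
Skeptic starts with a capital $\cK_0$. In each round $n=1,2,\dots$:\\
\hspace*{5mm}Forecaster chooses a bound $c_n\ge0$;\\
\hspace*{5mm}Skeptic chooses a bet $M_n\in\mathbb{R}$;\\
\hspace*{5mm}Reality chooses $x_n$ with $|x_n|\le c_n$;\\
\hspace*{5mm}the capital becomes $\cK_n:=\cK_{n-1}+M_nx_n$.
\end{quote}
A \emph{path} is a sequence $(c_1,x_1,c_2,x_2,\dots)$ of legal moves, and we now regard $E$ as a set of paths. A \emph{capital process} is the sequence $\cK_n$ obtained from a constant $\cK_0$ and bets $M_n$ that are Borel functions of $c_1,x_1,\dots,x_{n-1},c_n$. We allow it to take negative values. Skeptic \emph{can force} a statement if some capital process is non-negative on every path and tends to infinity on every path where the statement fails.

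\begin{theorem}[{\cite{SMT}}]\label{th:game}
Let $\psi$ be positive, non-decreasing and unbounded. Skeptic can force \eqref{eq:validity} when $I(\psi)<\infty$, and he can force \eqref{eq:sharpness} when $I(\psi)=\infty$.
\end{theorem}

To deduce Theorem \ref{th:main}, evaluate the forcing process $\cK_n\ge0$ along the martingale. Since $M_n$ is $\cF_{n-1}$-measurable, we have $\mathrm{E}[\cK_n;|M_n|\le j]=\mathrm{E}[\cK_{n-1};|M_n|\le j]$ for every $j$. Monotone convergence gives $\mathrm{E}[\cK_n]=\cK_0$ for all $n$, and Fatou's lemma gives $\mathrm{P}(\cK_n\to\infty)=0$.

It remains to prove Theorem \ref{th:game}. Our first lemma lets Skeptic bet on credit. It is the usual stopping argument for martingales with bounded increments.

\begin{lemma}\label{lem:credit}
Let $\cN_n$ be a capital process with bets $M_n$. There is a non-negative capital process that tends to infinity on every path with
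\begin{equation}\label{eq:credit}
\sup_n\cN_n=\infty\qquad\text{and}\qquad\inf_n\bigl(\cN_{n-1}-|M_n|c_n\bigr)>-\infty.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\cN_0=0$. For $m=1,2,\dots$, let $\cN^{(m)}$ start from $m$ and copy the bets $M_n$, except that it bets nothing from the first round $n$ in which $\cN_{n-1}-|M_n|c_n<-m$ or $\cN_{n-1}\ge2^m$. Then $\cN^{(m)}$ is non-negative. Hence $\sum_m2^{-m}\cN^{(m)}_n$ is a non-negative capital process, with initial value $2$ and bets of size at most $|M_n|$. Under \eqref{eq:credit}, every $\cN^{(m)}$ with large $m$ stops at a value of at least $2^m$, so the sum tends to infinity.
\end{proof}

If $\cN_n$ is non-negative on all paths, the second condition in \eqref{eq:credit} is automatic, because Reality may choose $x_n=\pm c_n$.

Next we discretize $\psi$ and limit its jumps. Put
\[
b_0:=\psi(1),\qquad b_k:=\min\bigl\{\psi(16^k),\ \tfrac32b_{k-1}\bigr\}\quad(k\ge1),
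\]
and
\[
w_k:=b_ke^{-b_k^2/2},\qquad\gamma_k:=\frac{b_k}{4^k},\qquad G:=\{k\ge0\mid b_k=\psi(16^k)\}.
\]
Then $w_k\le1$, $b_k\le b_{k+1}\le\frac32b_k$ and $\gamma_{k+1}\le\frac38\gamma_k$. Also $b_k\to\infty$: either $G$ is infinite, or $b_k$ eventually grows geometrically.

\begin{lemma}\label{lem:weights}
If $I(\psi)<\infty$, then $\sum_{k\ge0}w_k<\infty$. If $I(\psi)=\infty$, then $\sum_{k\in G}w_k=\infty$.
\end{lemma}

\begin{proof}
The function $f(t):=te^{-t^2/2}$ decreases on $[1,\infty)$. Cutting the integral at the points $16^k$, we see that $I(\psi)$ is finite exactly when $\sum_kf(\psi(16^k))$ is. For $k\in G$ we have $f(\psi(16^k))=w_k$. If $k$ is the $m$-th index outside $G$, then $\psi(16^k)\ge b_k\ge(3/2)^mb_0$. As $f(t)\le1/t$, both $f(\psi(16^k))$ and $w_k=f(b_k)$ are summable over $k\notin G$.
\end{proof}

We say that \emph{account $k$ is open in round $n$} if
\begin{equation}\label{eq:open}
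A_{n-1}\le4^k\qquad\text{and}\qquad\gamma_k\max_{i\le n}c_i\le\tfrac18.
\end{equation}
Skeptic knows this before he bets, and a closed account never reopens. For $0\le u\le4$, betting the proportion $u\gamma_k$ of the current capital while the account is open gives the capital process
\[
\cK_n^{k,u}:=\prod_{\substack{i\le n\\ k\text{ open in round }i}}(1+u\gamma_kx_i).
\]
Every factor lies in $[\frac12,\frac32]$. For any bounded real sequence $p_k$ and any interval $J\subset[0,4]$,
\begin{equation}\label{eq:mixture}
\sum_kp_k\int_J(\cK_n^{k,u}-1)\,du\quad\text{is a capital process with bets}\quad
M_n=\sum_{k\text{ open in round }n}p_k\gamma_k\int_Ju\,\cK_{n-1}^{k,u}\,du.
\end{equation}
Indeed, the series for $M_n$ converges absolutely on every path, since $\cK^{k,u}_{n-1}\le(3/2)^{n-1}$ and $\sum_k\gamma_k<\infty$. Summing $M_ix_i$ over $i\le n$ then gives the first series. Thus the weights $p_k$ need not be summable.

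On $E$ we have $c_n/A_n\to0$, and therefore
\begin{equation}\label{eq:ratio}
A_{n-1}^2/A_n^2=1-x_n^2/A_n^2\to1.
\end{equation}
Apart from this, the bound on $c_n$ in \eqref{eq:E} is used only in the next lemma. The constants below may depend on the path, but the strategies do not depend on these constants.

\begin{lemma}\label{lem:approx}
For each path in $E$ there are $k_0$ and $D\ge1$ such that the following holds for all $k\ge k_0$. Account $k$ is open in round $n$ if and only if $A_{n-1}\le4^k$. Moreover, if $A_n\le4^k$ and $0\le u\le4$, then
\begin{equation}\label{eq:approx}
D^{-1}e^{u\gamma_kS_n-u^2\gamma_k^2A_n^2/2}\le\cK_n^{k,u}\le D\,e^{u\gamma_kS_n-u^2\gamma_k^2A_n^2/2}.
\end{equation}
\end{lemma}

\begin{proof}
The sequence $d_k:=4^k/b_k^3$ increases, because $(3/2)^3<4$. For large $n$, define $j$ by $4^{j-1}<A_{n-1}\le4^j$. Then $A_n\le2\cdot4^j$ by \eqref{eq:ratio}, and $\psi(A_n^2)\ge b_{j-1}\ge\frac23b_j$. So \eqref{eq:E} gives $c_n=O(d_j)$. Enlarging the constant to cover the finitely many remaining $n$, we find $C$ such that
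\begin{equation}\label{eq:cn}
c_n\le Cd_k\qquad\text{whenever }A_{n-1}\le4^k.
\end{equation}
Since $\gamma_k\cdot Cd_k=C/b_k^2\le\frac18$ for large $k$, the first claim follows. If $A_n\le4^k$, then
\[
\sum_{i\le n}|u\gamma_kx_i|^3\le64\gamma_k^3\cdot Cd_k\cdot A_n^2\le64C.
\]
As $|\ln(1+t)-t+t^2/2|\le|t|^3$ for $|t|\le\frac12$, we obtain \eqref{eq:approx} with $D=e^{64C}$.
\end{proof}

\section{Validity}\label{sec:validity}

Suppose that $I(\psi)<\infty$. The argument is the usual one by mixtures, as in \cite{RS,SMT,Sato}. By Lemma \ref{lem:weights} there are positive numbers $a_k\to\infty$ with $\sum_ka_kw_k<\infty$, for example $a_k=(\sum_{j\ge k}w_j)^{-1/2}$. By \eqref{eq:mixture},
\[
\cN_n:=\sum_{k\ge0}a_kw_k\int_0^4\cK_n^{k+1,u}\,du
\]
is a non-negative capital process.

Fix a path in $E$ with $S_n\ge A_n\psi(A_n^2)$ i.o. Take a large $n$ with this property, and define $k\ge k_0$ by $4^k<A_n\le4^{k+1}$. Then $S_n\ge A_nb_k$ and $\frac14b_k\le\gamma_{k+1}A_n\le\frac32b_k$. By \eqref{eq:approx} and the substitution $v=u\gamma_{k+1}A_n$,
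\[
\cN_n\ge\frac{a_kw_k}{D}\cdot\frac{2}{3b_k}\int_0^{b_k}e^{vb_k-v^2/2}\,dv
=\frac{2a_k}{3D}\int_0^{b_k}e^{-y^2/2}\,dy.
\]
The right-hand side tends to infinity with $k$. Hence $\sup_n\cN_n=\infty$, and by Lemma \ref{lem:credit} Skeptic can force \eqref{eq:validity}.

\section{Sharpness}\label{sec:sharpness}

Suppose that $I(\psi)=\infty$. Define
\begin{equation}\label{eq:sell}
\cL_n^k:=\int_3^4\cK_n^{k,u}\,du,\qquad\cN_n:=\sum_{k\in G}w_k(1-\cL_n^k).
\end{equation}
By \eqref{eq:mixture}, $\cN_n$ is a capital process. Throughout this section we fix a path on which \eqref{eq:sharpness} fails. It lies in $E$, and for some $n_0$ it satisfies
\[
A_n\ge1\quad\text{and}\quad S_n<A_n\psi(A_n^2)\qquad(n\ge n_0).
\]
By Lemma \ref{lem:credit}, we only have to verify \eqref{eq:credit} on this path.

\subsection{Value of an account before and after its deadline}

Let $k\in G$, $k\ge k_0$ and $n\ge n_0$, and suppose that $r:=A_n/4^k\le1$. Then $\psi(A_n^2)\le\psi(16^k)=b_k$. Since $\gamma_kA_n=rb_k$, we get $\gamma_kS_n\le rb_k^2$, and \eqref{eq:approx} yields
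\begin{equation}\label{eq:Lbound}
\cL_n^k\le D\int_3^4e^{b_k^2(ur-u^2r^2/2)}\,du.
\end{equation}
The first lemma bounds the seller's loss on such an account.

\begin{lemma}\label{lem:before}
Put $B:=256\sqrt{2\pi}\,D$. If $k\in G$, $k\ge k_0$, $n\ge n_0$ and $A_n\le4^k$, then
\[
w_k(\cL_n^k-1)\le B\,\frac{A_n}{4^k}.
\]
\end{lemma}

\begin{proof}
If $r\ge\frac1{16}$, then \eqref{eq:Lbound} gives
\[
w_k\cL_n^k\le D\int_{-\infty}^\infty b_ke^{-b_k^2(ur-1)^2/2}\,du=\frac{\sqrt{2\pi}\,D}{r}\le Br.
\]
If $r<\frac1{16}$, we use $1+t\le e^t$ instead, which gives $\cK_n^{k,u}\le e^{u\gamma_kS_n}\le e^{4rb_k^2}$. Since $e^y-1\le ye^y$ and $t^3e^{-t^2/4}\le4$,
\[
w_k(\cL_n^k-1)\le w_k\cdot4rb_k^2\,e^{b_k^2/4}=4r\,b_k^3e^{-b_k^2/4}\le16r\le Br.\qedhere
\]
\end{proof}

The second lemma says that the seller keeps at least half the price of an account whose deadline has passed. This is the reason for restricting $u$ to $[3,4]$.

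\begin{lemma}\label{lem:after}
There is $k_1\ge k_0$ such that $\cL_n^k\le\frac12$ whenever $k\in G$, $k\ge k_1$ and $A_n>4^k$.
\end{lemma}

\begin{proof}
Let $m$ be the last index with $A_m\le4^k$. As $k\to\infty$ we have $m\to\infty$, and $A_m/4^k>A_m/A_{m+1}\to1$ by \eqref{eq:ratio}. So for large $k\in G$, \eqref{eq:Lbound} applies at time $m$ with $r\ge\frac56$. For $u\ge3$ we then have $ur\ge\frac52$, and hence $ur-u^2r^2/2\le-\frac58$. After time $m$ the account is open for just one more round. Therefore, for all $n>m$,
\begin{equation}\label{eq:expired}
\cL_n^k\le\tfrac32\cL_m^k\le\tfrac32De^{-5b_k^2/8},
\end{equation}
which is at most $\frac12$ for large $k$.
\end{proof}

\subsection{Divergence of the seller's capital}

The accounts with $k<k_1$ are eventually closed, so their contribution to $\cN_n$ is bounded. To the others we apply Lemma \ref{lem:after} if $4^k<A_n$, and Lemma \ref{lem:before} if $4^k\ge A_n$. For $n\ge n_0$ this gives
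\[
\cN_n\ \ge\ \frac12\sum_{\substack{k\in G,\ k\ge k_1\\4^k<A_n}}w_k\ -\ B\sum_{k:\,4^k\ge A_n}\frac{A_n}{4^k}\ -\ O(1).
\]
The first sum tends to infinity by Lemma \ref{lem:weights}, and the second is at most $\frac43$. Hence $\cN_n\to\infty$.

It remains to bound the amount at risk in one round. Let $n>n_0$ be so large that $A_{n-1}>4^{k_0}$. If an account $k\in G$ is open in round $n$, then $A_{n-1}\le4^k$ and $k>k_0$, so $w_k\cL_{n-1}^k\le B+1$ by Lemma \ref{lem:before}. For the open accounts, the numbers $\gamma_kc_n$ are at most $\frac18$ by \eqref{eq:open}. Since $\gamma_{k+1}\le\frac38\gamma_k$, their sum is at most $\frac15$. By \eqref{eq:mixture}, the bet $M_n$ of $\cN$ satisfies
\[
|M_n|c_n\le4\sum_{k\in G\text{ open in round }n}\gamma_kc_n\cdot w_k\cL_{n-1}^k\le B+1.
\]
Together with $\cN_n\to\infty$, this gives both conditions in \eqref{eq:credit}. Thus Skeptic can force \eqref{eq:sharpness}, and Theorems \ref{th:game} and \ref{th:main} are proved. \qed

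\begin{remark}\label{rem:bounded}
For bounded $\psi$, sharpness holds in both theorems with $E$ replaced by $\{A_n\to\infty,\ c_n/A_n\to0\}$. Enlarging $\psi$, we may take it to be a constant $b\ge2$. Then $b_k=b$, every $k$ lies in $G$, and $\sum_kw_k=\infty$. Relation \eqref{eq:ratio} still holds, and $\max\{c_n\mid A_{n-1}\le4^k\}=o(4^k)$. Thus any given $C>0$ satisfies \eqref{eq:cn} for all large $k$, so Lemma \ref{lem:approx} holds with $D=2$. The right-hand side of \eqref{eq:expired} is then at most $3e^{-5/2}<\frac12$, and the rest of this section is unchanged.
\end{remark}

\end{document}
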